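# Almost-polynomial hardness of certifying restricted isometry, without small-set expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Natarajan and Wu showed, assuming the Small-Set Expansion Hypothesis, that for all constants $C,\delta$ it is hard to distinguish $(k,\delta)$-RIP matrices from matrices that are not $(k/C,1-\delta)$-RIP. We give a direct deterministic subexponential reduction from 3SAT to this problem. It yields their conclusion unless 3SAT with $m$ clauses can be solved in time $2^{\sqrt m\,\mathrm{polylog}\,m}$. If 3SAT requires time $2^{m^{1-o(1)}}$, the conclusion holds with $C=1/\delta=2^{(\log N)^{1-\varepsilon}}$, where $N$ is the number of columns. We also obtain this larger gap from their own starting problem, by a quasipolynomial reduction.

## 1. Background and results

Write $|x|$ for the Euclidean norm. A matrix $M$ with $N$ columns is *$(k,\delta)$-RIP* if $(1-\delta)|x|\le |Mx|\le(1+\delta)|x|$ for every $k$-sparse $x$. For $\Gamma=\Gamma(N)>1$, the problem $\mathrm{GapRIP}_\Gamma$ is to distinguish the following cases, given a rational matrix $M$ and an integer $k$.

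- **Good:** $M$ is $(k,1/\Gamma)$-RIP.
- **Bad:** some $(k/\Gamma)$-sparse vector $x$ has $|Mx|<|x|/\Gamma$.

A bad matrix is not $(k/\Gamma,1-1/\Gamma)$-RIP. So hardness for $\Gamma\ge\max(C,1/\delta)$ implies hardness of the problem of Natarajan and Wu.

### Previous results

- Exact RIP certification is NP-hard [BDMS13, TP14].
- Natarajan and Wu [NW14] proved hardness for all constants $C,\delta$ under the Small-Set Expansion Hypothesis (SSEH).
- Without SSEH, the best worst-case result I know with a gap in both parameters is Weed's [W18]. For every $\delta$ there are *some* constants $\lambda_1,\lambda_2>1$ such that distinguishing $(k,\delta)$-RIP from not $(k/\lambda_1,\lambda_2\delta)$-RIP is NP-hard. His constants are close to 1.
- Large gaps are known under average-case assumptions about planted subgraphs [KZ14, WBP16]. These are incomparable with worst-case results.
- The sparsest kernel vector is NP-hard to approximate within $N^{1-\varepsilon}$ [HS26]. The $\ell_1\to\ell_2$ distortion of a subspace is hard to approximate within $2^{(\log N)^{1-\varepsilon}}$ under randomized quasipolynomial reductions [B26]. Neither theorem supplies a near-isometry in the good case.

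### New results

**Theorem 1.** There is a deterministic algorithm that takes a 3CNF formula $\varphi$ with $m$ clauses and an integer $1\le r\le m$, and outputs a rational $N\times N$ orthogonal projection $M$. It runs in time $N^{O(1)}$, and
$$\log N\le \sqrt{mr}\,(\log m)^{O(1)}.$$

1. If $\varphi$ is unsatisfiable, then for every $k$ and every $k$-sparse $x$,
$$\bigl(1-2\sqrt{k/N}\bigr)|x|^2\le |Mx|^2\le |x|^2 .$$
2. If $\varphi$ is satisfiable, then some nonzero $(e^{-r/52}N)$-sparse $x$ has $|Mx|\le e^{-r/208}|x|$.

The *Satisfiability Hypothesis* (SH) of Stearns and Hunt [SH90] says that 3SAT with $m$ clauses cannot be solved in time $2^{O(m^\alpha)}$ for any $\alpha<1$. It is weaker than the Exponential Time Hypothesis, whose refutation was announced in October 2026 (see [MIT26]) and which we do not use. To my knowledge SH remains open.

**Corollary 2.**

(a) If $\mathrm{GapRIP}_\Gamma$ is in polynomial time for some constant $\Gamma$, then 3SAT can be solved in time $2^{\sqrt m(\log m)^{O(1)}}$.

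(b) Let $0<\theta<1$ and $c\ge1$. If $\mathrm{GapRIP}_\Gamma$ with $\Gamma=2^{(\log N)^\theta}$ can be solved in time $2^{O((\log N)^c)}$ on inputs of size $N^{O(1)}$, then 3SAT can be solved in time $2^{m^{c/(2-\theta)+o(1)}}$.

(c) Under SH, for every $\varepsilon>0$, there is no polynomial-time algorithm for $\Gamma=2^{(\log N)^{1-\varepsilon}}$. There is also no $N^{(\log N)^{1-\varepsilon}}$-time algorithm for constant $\Gamma$.

**Corollary 3.** Under SH, neither sparse PCA nor the $2\to q$ operator norm, for any fixed $2<q<\infty$, can be approximated within $2^{(\log N)^{1-\varepsilon}}$ in polynomial time.

For the $2\to4$ norm, the best factor previously obtained from a hypothesis on SAT was $2^{(\log N)^{1/2-\varepsilon}}$ [BBH+12]; see also [HT26].

Our last result uses the starting problem of [NW14]. In $\mathrm{SSE}(\beta,\mu)$ we are given a regular graph on $n$ vertices and must distinguish two cases.

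- **Yes:** some nonempty set of at most $\mu n$ vertices has edge expansion at most $10^{-3}$.
- **No:** every nonempty set of at most $\beta n$ vertices has edge expansion at least $1-10^{-3}$.

Citing [RST12], the reduction in [NW14, §3.1] starts from the hardness of this problem for one fixed $\beta$ and every $\mu>0$.

**Theorem 4.** For every $\beta\in(0,1/2]$ there is $\mu>0$ such that, for every $t\ge5$, $\mathrm{SSE}(\beta,\mu)$ reduces deterministically in time $n^{O(t)}$ to $\mathrm{GapRIP}_\Gamma$ with $N=n^t$ and $\Gamma=2^{\lfloor (t-1)/4\rfloor}$.

Constant $t$ recovers the theorem of [NW14]. Taking $t=(\log n)^{O(1/\varepsilon)}$ gives $\Gamma\ge2^{(\log N)^{1-\varepsilon}}$. So a polynomial-time algorithm for this gap would both refute SH and solve $\mathrm{SSE}(\beta,\mu)$ in quasipolynomial time.

**What is not proved.** We do not prove NP-hardness under polynomial-time reductions. Our hypotheses on 3SAT are not known to be comparable with SSEH.

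### Method and credit

We encode $\varphi$ as quadratic equations and consider the symmetric tensors they annihilate. A solution gives a product tensor. The main step (Lemmas 7 and 8) shows that if $\varphi$ is unsatisfiable, every such tensor is highly entangled on a *short* block of factors, and remains so after other blocks are contracted. Contracting many blocks with sign vectors then turns a product tensor into a nearly sparse vector. In the unsatisfiable case it produces only vectors with bounded moments.

The $\sqrt m$ scale goes back to [ABDFS09]. The swap operators come from the product test of [HM13]. The link between entanglement and $2\to4$ norms is from [BBH+12]. The size–gap tradeoff parallels birthday repetition [MR17].

## 2. From moments to restricted isometry

For $F\in\mathbb R^N$ write $\|F\|_p=(\mathbb E|F|^p)^{1/p}$, where the expectation is over a uniform coordinate.

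**Lemma 5.** Let $P$ be the orthogonal projection onto a subspace $V\subseteq\mathbb R^N$, and let $M=I-P$.

(a) Suppose $\|F\|_4^4\le B\|F\|_2^4$ for all $F\in V$. Then every $k$-sparse $x$ satisfies
$$\bigl(1-\sqrt{Bk/N}\bigr)|x|^2\le|Mx|^2\le|x|^2.$$

(b) Suppose $F\in V$, $\|F\|_2=1$ and $\mathbb E|F|^{2-2\kappa}\le b$, where $0<\kappa\le1/2$. If $\tau>0$ and $\tau^\kappa b<1$, then some nonzero $(N/\tau)$-sparse $x$ has $|Mx|^2\le\tau^\kappa b\,|x|^2$.

*Proof.* (a) Let $S$ be the support of $x$. For $F\in V$ with $\|F\|_2=1$, two applications of Cauchy–Schwarz give
$$(\mathbb E\,xF)^2\le\|x\|_2^2\;\mathbb E[F^21_S]\le\sqrt{Bk/N}\,\|x\|_2^2 .$$
Maximizing over $F$ bounds $\|Px\|_2^2$. Now use $|Mx|^2=|x|^2-|Px|^2$.

(b) Put $x=F\cdot1_{\{F^2>\tau\}}$. This vector is $(N/\tau)$-sparse by Markov's inequality. Also
$$1-\|x\|_2^2=\mathbb E[F^21_{\{F^2\le\tau\}}]\le\tau^\kappa b<1,$$
so $x\neq0$. Since $\|Px\|_2\ge\mathbb E\,xF=\|x\|_2^2$, we get $\|Mx\|_2^2\le\|x\|_2^2(1-\|x\|_2^2)$. ∎

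## 3. A robust quadratic system

We use the quasilinear PCP theorem [BS08, D07], combined with the standard occurrence reduction [PY91]:

> There are constants $\varepsilon_0>0$ and $\Delta$, and a polynomial-time map from 3CNFs $\varphi$ with $m$ clauses to 3CNFs $\varphi'$ with $m'\le m(\log m)^{O(1)}$ clauses, in which every variable occurs between 1 and $\Delta$ times. If $\varphi$ is satisfiable, so is $\varphi'$. Otherwise every assignment falsifies at least $\varepsilon_0m'$ clauses of $\varphi'$.

By padding, we may assume that $m$ is large. By taking disjoint copies of $\varphi'$, we may assume $m'\ge m$.

**Lemma 6.** There is a constant $\eta\in(0,1]$ with the following property. From $\varphi$ one can compute in polynomial time rational symmetric $n\times n$ matrices $Q_e$, with $m\le n\le m(\log m)^{O(1)}$, such that:

1. If $\varphi$ is satisfiable, some $y\in\{\pm1\}^n$ has $y^TQ_ey=0$ for all $e$.
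2. If $\varphi$ is unsatisfiable, then for every unit $y\in\mathbb C^n$ some $Q$ in the complex span of the $Q_e$ has $\|Q\|_{\rm op}\le1$ and $|y^TQy|\ge\eta$.

*Proof.* Take unknowns $y_1,\dots,y_\nu$: one for each variable of $\varphi'$, and one, denoted $w_C$, for each clause $C$. Then $m'\le\nu\le4m'$. Add $\nu$ further unknowns, and put
$$n=2\nu,\qquad z=\frac1\nu\sum_{i>\nu}y_i .$$
Represent a literal by $\pm y_i$, with $+1$ meaning true. The forms $f_e(y)=y^TQ_ey$ are $y_i^2-z^2$ for $1\le i\le n$, together with
$$(z-u_1)(z-u_2)-2z(z-w_C)\qquad\text{and}\qquad(z-w_C)(z-u_3)$$
for each clause $C=u_1\vee u_2\vee u_3$.

When $z=1$ and the unknowns are signs, the clause forms take values in $\{0,\pm4\}$. Both vanish exactly when $w_C=u_1\vee u_2$ and $C$ is satisfied. Setting the last $\nu$ unknowns to 1 proves part 1.

There are $O(n)$ forms. Apart from its contribution to $z$, each unknown occurs in $O(\Delta)$ of them. Also $|z|^2\le|y|^2/\nu$. Hence, for a constant $L$,
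$$\sum_e|f_e(y)|\le L|y|^2\qquad(y\in\mathbb C^n).\tag{1}$$

Now let $\varphi$ be unsatisfiable. We claim that for a constant $c_0>0$,
$$\sum_e|f_e(y)|\ge c_0|y|^2\qquad(y\in\mathbb C^n).\tag{2}$$
Normalize so that $|y|^2=n$. If $|z|^2\le1/2$, then $\sum_i|y_i^2-z^2|\ge n/2$ and we are done.

Otherwise put $y'=y/z$, so that $\sum_e|f_e(y)|\ge\frac12\sum_e|f_e(y')|$. Round each $y_i'$ to a nearest sign $a_i$. Since $|y_i'+a_i|\ge1$, we have $|y_i'^2-1|\ge|y_i'-a_i|$. For each clause falsified by $a$, one of two things happens:

- One of its unknowns, counting $w_C$, has $|y_i'^2-1|>1/10$.
- All its unknowns are within $1/10$ of their rounded values. Rounding then changes each of its two forms by less than 1, so one of them has modulus at least 3 at $y'$.

Each form is used by at most $\Delta$ clauses. Hence $\sum_e|f_e(y')|\ge\varepsilon_0m'/(10\Delta)$. As $m'\ge n/8$, this proves (2).

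Given a unit vector $y$, choose unimodular $\zeta_e$ with $\zeta_ef_e(y)=|f_e(y)|$, and put $Q=L^{-1}\sum_e\zeta_eQ_e$. By (2), $y^TQy\ge\eta:=c_0/L$. By (1) and polarization, unit vectors $u,v$ satisfy
$$|u^TQv|\le\tfrac14\bigl(|u+v|^2+|u-v|^2\bigr)=1.\qquad∎$$

## 4. Annihilated tensors are entangled

For $d\ge2$, let $W_d$ be the space of symmetric tensors $\psi\in(\mathbb C^n)^{\otimes d}$ satisfying
$$\sum_{i,j}(Q_e)_{ij}\,\psi_{i\,j\,k_3\dots k_d}=0\qquad\text{for all }e,k_3,\dots,k_d .$$
Two facts are immediate.

- If $y$ solves the quadratic system, then $y^{\otimes d}\in W_d$.
- Contracting the first $\ell\le d-2$ factors of $\psi\in W_d$ with any tensor gives an element of $W_{d-\ell}$.

For a unit tensor $\psi$ and $S\subseteq[d]$, let $\rho_S$ be the partial trace of $\psi\psi^*$ over the factors outside $S$. It is positive semidefinite with trace 1.

**Throughout this section $\varphi$ is unsatisfiable.** Put
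$$\gamma(d)=\frac{\eta^2d}{16(n+d)},$$
which is increasing in $d$.

**Lemma 7.** Every unit $\psi\in W_d$ satisfies $\operatorname{tr}\rho_{\{1\}}^2\le1-\gamma(d)$.

*Proof.* Let $c_k$ contract the first factor of a symmetric tensor with the basis vector $e_k$. These maps commute, and $\sum_k|c_k\chi|^2=|\chi|^2$.

We first show that symmetric tensors $\phi_1,\dots,\phi_n$ of order $s\ge1$ satisfy
$$\Bigl|\sum_kc_k\phi_k\Bigr|^2\le\frac{n+s-1}{s}\sum_k|\phi_k|^2 .\tag{3}$$
The adjoint of $c_k$ sends a symmetric tensor $\chi$ of order $s-1$ to the symmetrization $\mathrm{Sym}(e_k\otimes\chi)$. Averaging over the $s$ positions of $e_k$ gives
$$|\mathrm{Sym}(e_k\otimes\chi)|^2=\langle e_k\otimes\chi,\mathrm{Sym}(e_k\otimes\chi)\rangle=\frac{|\chi|^2+(s-1)|c_k\chi|^2}{s}.$$
The sum over $k$ is $\frac{n+s-1}{s}|\chi|^2$, and (3) follows by duality.

Let $y$ be a top unit eigenvector of $\rho_{\{1\}}$, with eigenvalue $\lambda$. Since $\operatorname{tr}\rho_{\{1\}}^2\le\lambda$, it suffices to prove $1-\lambda\ge\gamma(d)$. We may assume $1-\lambda\le1/4$.

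Put $c_*=\sum_k\bar y_kc_k$ and $b_j=c_j-y_jc_*$. Then
$$\sum_j|b_j\psi|^2=\bigl|((I-yy^*)\otimes I)\psi\bigr|^2=1-\lambda,$$
$$|c_*^2\psi|^2=\bigl|(yy^*\otimes yy^*\otimes I)\psi\bigr|^2\ge1-2(1-\lambda)\ge\tfrac12 .$$

Take $Q$ for this $y$ from Lemma 6. We have the identity
$$c_ic_j-y_iy_jc_*^2=c_ib_j+y_jc_*b_i.$$
Since $Q$ is symmetric and $\sum_{i,j}Q_{ij}c_ic_j\psi=0$, it gives
$$-(y^TQy)\,c_*^2\psi=\sum_{i,j}Q_{ij}(c_i+y_ic_*)b_j\psi=\sum_kc_k\phi_k ,$$
where $\phi_k=\sum_jR_{kj}b_j\psi$ and $R=(I+yy^*)^TQ$.

As $\|R\|_{\rm op}\le2$, we have $\sum_k|\phi_k|^2\le4(1-\lambda)$. Applying (3) with $s=d-1$,
$$\frac{\eta^2}{2}\le\frac{n+d-2}{d-1}\cdot4(1-\lambda)\le\frac{8(n+d)}{d}(1-\lambda).\qquad∎$$

The next lemma shows that this small loss of purity compounds exponentially over a block.

**Lemma 8.** Let $d_0\ge2$ and $d\ge d_0+2\ell$. Every unit $\psi\in W_d$ satisfies
$$\operatorname{tr}\rho_{[\ell]}^2\le(\ell+1)\,e^{-\gamma(d_0)\ell/2}.$$

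*Proof.* Write $\gamma=\gamma(d_0)$. On two copies of the tensor space, let $T_i$ swap the two $i$-th factors. The $T_i$ are commuting self-adjoint involutions, and
$$\Bigl\langle\psi\otimes\psi,\ \prod_{i\in S}T_i\,(\psi\otimes\psi)\Bigr\rangle=\operatorname{tr}\rho_S^2\ge0 .\tag{4}$$

*Step 1.* For a tensor $\chi$ define
$$a_j(\chi)=\Bigl\langle\chi\otimes\chi,\ \prod_{i\le j}\frac{I+T_i}{2}\,(\chi\otimes\chi)\Bigr\rangle .$$
We claim that $a_j(\chi)\le(1-\gamma/2)^j|\chi|^4$ whenever $\chi\in W_s$ and $s\ge d_0+j$. The case $j=0$ is trivial.

For the inductive step take $|\chi|=1$. A standard complex Gaussian $g\in\mathbb C^n$ satisfies $\mathbb E[gg^*\otimes gg^*]=I+T$, where $T$ is the swap. Put $\chi_g=\sum_k\bar g_kc_k\chi\in W_{s-1}$. Then
$$a_j(\chi)=\tfrac12\mathbb E\,a_{j-1}(\chi_g)\le(1-\gamma/2)^{j-1}\cdot\tfrac12\mathbb E|\chi_g|^4 .$$
By Lemma 7,
$$\tfrac12\mathbb E|\chi_g|^4=\tfrac12\bigl(1+\operatorname{tr}\rho_{\{1\}}(\chi)^2\bigr)\le1-\gamma/2.$$
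This proves the claim.

*Step 2.* For $\sigma\in\{\pm1\}^{2\ell}$ let
$$\pi(\sigma)=\Bigl\langle\psi\otimes\psi,\ \prod_{i\le2\ell}\frac{I+\sigma_iT_i}{2}\,(\psi\otimes\psi)\Bigr\rangle=4^{-\ell}\sum_{S\subseteq[2\ell]}\operatorname{tr}\rho_S^2\prod_{i\in S}\sigma_i .$$
The operators here are orthogonal projections summing to $I$, so $\pi$ is a probability distribution. Since $\psi$ is symmetric, $\pi(\sigma)$ depends only on the number $j$ of minus signs in $\sigma$. Call this value $\pi_j$. By (4) and Step 1,
$$\pi_j\le\pi_0=a_{2\ell}(\psi)\le e^{-\gamma\ell}.$$

The sum of $\sigma_1\cdots\sigma_\ell$ over patterns with $j$ minus signs is the coefficient of $X^j$ in $(1-X)^\ell(1+X)^\ell=(1-X^2)^\ell$. Therefore
$$\operatorname{tr}\rho_{[\ell]}^2=\sum_\sigma\pi(\sigma)\,\sigma_1\cdots\sigma_\ell=\sum_{i=0}^\ell(-1)^i\binom\ell i\pi_{2i}.$$
Finally, $\binom\ell i^2\pi_{2i}\le\binom{2\ell}{2i}\pi_{2i}\le1$. So each of the $\ell+1$ terms has modulus at most $\sqrt{\pi_{2i}}\le e^{-\gamma\ell/2}$. ∎

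## 5. The reduction from 3SAT

**Proposition 9.** Fix an even integer $q\ge4$. Given $\varphi$ and $1\le r\le m$, one can compute in time $N^{O(1)}$ the rational orthogonal projection onto a subspace $V\subseteq\mathbb R^N$, with $3r\le\log_2N\le\sqrt{mr}\,(\log m)^{O(1)}$, such that:

1. If $\varphi$ is unsatisfiable, then $\|F\|_q^q\le\bigl((q-1)!!+1\bigr)\|F\|_2^q$ for all $F\in V$.
2. If $\varphi$ is satisfiable, some $F\in V$ has $\|F\|_2=1$ and $\|F\|_1\le e^{-r/52}$.

*Proof.* **Parameters.** Put
$$\ell=\bigl\lceil320\,\eta^{-2}\sqrt{n/r}\,\ln n\bigr\rceil,\qquad d_0=r\ell .$$
Since $r\le n$,
$$\gamma(d_0)\,\ell\ge\frac{\eta^2}{32}\min\Bigl(\frac{r\ell^2}{n},\ \ell\Bigr)\ge10\ln n .$$
For large $n$ we have $\ell+1\le n$, so the bound in Lemma 8 is at most $n^{-4}$.

**Construction.** Let $u=\max(q,6)$. For $D\ge2$ there is an explicit multiset $\Omega_D$ of vectors in $\{\pm1\}^D$ whose coordinates are uniform and $u$-wise independent, with $D\le|\Omega_D|\le(2D)^u$. To obtain it, evaluate all polynomials of degree less than $u$ over a field of size $2^j\in[D,2D)$ at $D$ points, and keep one bit of each value.

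Split $3r\ell$ tensor factors into $r$ blocks of length $\ell$ and a final block of length $2r\ell$. For real $\psi\in W_{3r\ell}$ define
$$F_\psi(g_1,\dots,g_r,g')=\langle\psi,\ g_1\otimes\cdots\otimes g_r\otimes g'\rangle,\qquad g_j\in\Omega_{n^\ell},\quad g'\in\Omega_{n^{2r\ell}} .$$
Let $V$ be the space of these functions. Pairwise independence gives $\|F_\psi\|_2=|\psi|$.

The number $N$ of coordinates satisfies $N\ge n^{3r\ell}$ and
$$\log N=O(r\ell\log n)=O(\sqrt{nr}\,\log^2n).$$
The space $W_{3r\ell}$ is defined by rational linear equations. Gaussian elimination therefore produces a basis of $V$, and the projection onto $V$, in time $N^{O(1)}$.

**Unsatisfiable case.** Let $|\psi|=1$, and let $\psi_j$ be the contraction of $\psi$ with $g_1,\dots,g_j$. Fix $j\le r$ and condition on $g_1,\dots,g_{j-1}$.

The tensor $\psi_{j-1}$ lies in $W_d$ for some $d\ge(2r+1)\ell\ge d_0+2\ell$. If it is zero, so is $\psi_j$. Otherwise let $\rho$ be the real matrix $\rho_{[\ell]}$ of its normalization. Then
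$$|\psi_j|^2=|\psi_{j-1}|^2X,\qquad X=g_j^T\rho\,g_j,$$
and $\operatorname{tr}\rho^2\le n^{-4}$ by Lemma 8.

Put $h=q/2$. Since $X^h$ has degree $q\le u$, we may compute its expectation with fully independent signs. For such signs, $X-1=\sum_{a\ne b}\rho_{ab}g_ag_b$ has $L_2$ norm at most $\sqrt2\,n^{-2}$. Bonami's inequality [Bo70] says that $\|f\|_h\le(h-1)\|f\|_2$ for polynomials $f$ of degree 2 in independent signs and $h\ge2$. Hence $\mathbb EX^h\le(1+qn^{-2})^h$.

For the last block, comparison with Gaussian moments gives $\mathbb E_{g'}\langle\psi_r,g'\rangle^q\le(q-1)!!\,|\psi_r|^q$. Combining these bounds,
$$\mathbb EF_\psi^q\le(q-1)!!\,(1+qn^{-2})^{hr}\le(q-1)!!+1$$
for large $n$, because $r\le n$.

**Satisfiable case.** Take a solution $y\in\{\pm n^{-1/2}\}^n$ of the quadratic system and put $\psi=y^{\otimes3r\ell}$. Then $F_\psi$ is a product of $r$ independent copies of $Z=\langle y^{\otimes\ell},g\rangle$ and one further independent factor of $L_2$ norm 1.

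Six-wise independence gives
$$\mathbb EZ^2=1,\qquad\mathbb EZ^4=3-2n^{-\ell}\ge2,\qquad\mathbb EZ^6\le15 .$$
By Cauchy–Schwarz and $(|Z|+1)^2\le2(Z^2+1)$,
$$\begin{aligned}1\le\bigl(\mathbb E(Z^2-1)^2\bigr)^2&\le\mathbb E(|Z|-1)^2\cdot\mathbb E\bigl[(|Z|+1)^2(Z^2-1)^2\bigr]\\&\le(2-2\mathbb E|Z|)\cdot2\,\mathbb E[Z^6-Z^4-Z^2+1]\\&\le52\,(1-\mathbb E|Z|).\end{aligned}$$
Thus $\|F_\psi\|_1\le(51/52)^r\le e^{-r/52}$. ∎

**Proof of Theorem 1.** Take $q=4$ in Proposition 9, let $P$ be the projection onto $V$, and put $M=I-P$. Part 1 is Lemma 5(a) with $B=4$. Part 2 is Lemma 5(b) with $\kappa=1/2$, $b=e^{-r/52}$ and $\tau=1/b$. ∎

**Proof of Corollary 2.** For $r\ge300$ put
$$\Gamma_r=2^{\lfloor r/250\rfloor},\qquad k=\lfloor N/(4\Gamma_r^2)\rfloor.$$
Since $N\ge2^{3r}$, we have $k\ge N/(8\Gamma_r^2)$. Moreover,
$$2\sqrt{k/N}\le1/\Gamma_r,\qquad e^{-r/52}N\le N/(8\Gamma_r^3)\le k/\Gamma_r,\qquad e^{-r/208}<1/\Gamma_r .$$
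So for every $\Gamma\le\Gamma_r$, Theorem 1 maps unsatisfiable formulas to good instances and satisfiable formulas to bad instances.

For (a), take $r$ to be a large constant.

For (b), take $r=\lceil m^{\theta/(2-\theta)}(\log m)^A\rceil$, which is at most $m$ for large $m$. Then
$$\log N\le m^{1/(2-\theta)}(\log m)^{A/2+O(1)} .$$
For a large enough constant $A$, this gives $2^{(\log N)^\theta}\le\Gamma_r$. The same bound on $\log N$ gives the stated running time.

Part (c) follows from (b), because SH excludes $c<2-\theta$. ∎

**Proof of Corollary 3.** The sparse PCA value of $(P,k)$ is the maximum of $x^TPx$ over $k$-sparse unit vectors $x$. In the instances above it is at most $1/\Gamma_r$ if $\varphi$ is unsatisfiable, and at least $1-\Gamma_r^{-2}$ otherwise.

For the $2\to q$ norm, apply Proposition 9 with an even exponent at least $\max(q,4)$. We have $\|P\|_{2\to q}=\max_{F\in V}\|F\|_q/\|F\|_2$. This is $O_q(1)$ if $\varphi$ is unsatisfiable. Otherwise Hölder's inequality gives
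$$\|F\|_q\ge\|F\|_1^{-(1-2/q)}\ge e^{(1-2/q)r/52}$$
for the vector in part 2. In both cases choose $r$ as in Corollary 2(b), with $1-\varepsilon<\theta<1$. ∎

**Remark (few rows).** A randomized reduction also gives the wide matrices used in compressed sensing. Write $\Gamma=\Gamma_r$, and multiply $M$ on the left by a normalized random sign matrix with
$$O\bigl(\Gamma k\log(eN/k)\bigr)=O(N\log\Gamma/\Gamma)$$
rows. By the standard subspace-embedding argument [BDDW08], with high probability this preserves $|Mx|$ within a factor $1\pm\Gamma^{-1/2}$ for all $k$-sparse $x$. The resulting instance has gap $\sqrt\Gamma/3$.

## 6. The reduction from small-set expansion

We prove Theorem 4. Put $\epsilon=10^{-3}$, and let $A$ be the normalized adjacency matrix. We may assume $n$ is larger than any constant depending on $\beta$.

Choose $\lambda\in[1/2,3/4]$ at distance $\Omega(1/n)$ from the spectrum of $A$. Let $P_0$ project onto the span $U_0$ of the eigenvectors with eigenvalue above $\lambda$. Approximate diagonalization gives, in polynomial time, a rational subspace $U$ whose projection satisfies $\|P_U-P_0\|_{\rm op}\le1/n$. We output $M=I-P_U^{\otimes t}$.

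**No case.** We first bound fourth moments on $U_0$. The implication from expansion to such a bound is due to [BBH+12]; we include a short proof.

The sparse Cheeger inequality of [NW14] says that if $h\ge0$ has $\|h\|_2=1$ and is $\beta n$-sparse, then some set of at most $\beta n$ vertices has expansion at most $\sqrt{1-(\mathbb E\,hAh)^2}$. Since $A$ is entrywise nonnegative, every principal submatrix of order at most $\beta n$ therefore has norm at most $\sqrt{2\epsilon}$.

Put $\alpha=\epsilon\beta/2$, and let $h$ be supported on a set of at most $\alpha n$ vertices. The set $\{|Ah|>2\|h\|_1/\beta\}$ has at most $\beta n/2$ elements. Treating it and its complement separately,
$$\|Ah\|_2^2\le2\epsilon\|h\|_2^2+2\|h\|_1^2/\beta\le3\epsilon\|h\|_2^2 .$$
Riesz–Thorin interpolation with $\|Ah\|_\infty\le\|h\|_\infty$ gives
$$\|Ah\|_4\le(3\epsilon)^{1/4}\|h\|_4\le\|h\|_4/4.$$

Let $f\in U_0$ maximize $\Lambda=\|f\|_4$ subject to $\|f\|_2=1$. Write $f=Ag$ with $g\in U_0$. Then $\|g\|_2\le2$ and $\|g\|_4\le2\Lambda$. At most $\alpha n$ entries of $g$ exceed $2/\sqrt\alpha$ in modulus. Splitting $g$ at this level gives $\Lambda\le2/\sqrt\alpha+\Lambda/2$, so $\Lambda\le4/\sqrt\alpha$.

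Since $\|v\|_4\le n^{1/4}\|v\|_2$ for all $v$, every $f\in U$ satisfies
$$\|f\|_4^4\le K\|f\|_2^4,\qquad K=\lceil(1+4/\sqrt\alpha)^4\rceil .$$

This bound tensorizes. Write $F\in U^{\otimes t}$ as $\sum_jf_j\otimes G_j$, with $f_j\in U$ and with the $G_j$ orthonormal in $U^{\otimes(t-1)}$. By induction and Minkowski's inequality,
$$\|F\|_4^4\le K^{t-1}\,\mathbb E\Bigl(\sum_jf_j^2\Bigr)^2\le K^{t-1}\Bigl(\sum_j\|f_j\|_4^2\Bigr)^2\le K^t\|F\|_2^4 .$$
Put $k=\lfloor N/(K^t\Gamma^2)\rfloor$, which is at least 1 when $n\ge2K$. By Lemma 5(a), the instance is good.

**Yes case.** Choose $\kappa\in(0,1/2]$ with $K^\kappa\le2$, and then $\mu>0$ with $\mu^\kappa\le1/8$. Both depend only on $\beta$.

Let $S$ be the non-expanding set, and put $f_0=1_S/\|1_S\|_2$. Since $\mathbb E[f_0(I-A)f_0]\le\epsilon$ and $\lambda\le3/4$, we have $\|(I-P_0)f_0\|_2^2\le4\epsilon$. Hence $\|P_Uf_0\|_2^2\ge1-5\epsilon$.

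The vector $f=P_Uf_0/\|P_Uf_0\|_2$ therefore has squared mass at most $5\epsilon$ outside $S$. By Hölder's inequality on $S$ and on its complement,
$$\mathbb E|f|^{2-2\kappa}\le\mu^\kappa+(5\epsilon)^{1-\kappa}\le1/4 .$$

Apply Lemma 5(b) to $f^{\otimes t}$ with $b=4^{-t}$ and $\tau=2K^t\Gamma^3$. Then $N/\tau\le k/\Gamma$. Since $2^t\ge2\Gamma^4$,
$$\tau^\kappa b\le\sqrt2\,\Gamma^{3/2}\,2^{-t}<\Gamma^{-2}.$$
So the instance is bad. ∎

## References

- [ABDFS09] S. Aaronson, S. Beigi, A. Drucker, B. Fefferman, P. Shor. The power of unentanglement. *Theory of Computing*, 2009.
- [B26] V. Bhattiprolu. Inapproximability of $\ell_1\to\ell_2$ subspace distortion. arXiv:2611.22531.
- [BBH+12] B. Barak, F. Brandão, A. Harrow, J. Kelner, D. Steurer, Y. Zhou. Hypercontractivity, sum-of-squares proofs, and their applications. STOC 2012.
- [BDDW08] R. Baraniuk, M. Davenport, R. DeVore, M. Wakin. A simple proof of the restricted isometry property for random matrices. *Constr. Approx.*, 2008.
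- [BDMS13] A. Bandeira, E. Dobriban, D. Mixon, W. Sawin. Certifying the restricted isometry property is hard. arXiv:1204.1580.
- [Bo70] A. Bonami. Étude des coefficients de Fourier des fonctions de $L^p(G)$. *Ann. Inst. Fourier*, 1970.
- [BS08] E. Ben-Sasson, M. Sudan. Short PCPs with polylog query complexity. *SIAM J. Comput.*, 2008.
- [D07] I. Dinur. The PCP theorem by gap amplification. *J. ACM*, 2007.
- [HM13] A. Harrow, A. Montanaro. Testing product states, quantum Merlin–Arthur games and tensor optimization. *J. ACM*, 2013.
- [HS26] I. Hair, A. Sahai. Resolving the hardness of approximation factor for the Euclidean shortest vector problem and more. arXiv:2612.12869.
- [HT26] S. Hopkins, S. Tiegel. Algorithms with polynomially-improved approximation factors for the $2\to q$ norm, and applications. arXiv:2605.25303.
- [KZ14] P. Koiran, A. Zouzias. Hidden cliques and the certification of the restricted isometry property. arXiv:1211.0665.
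- [MIT26] MIT Hardness Group et al. ETH is dead, long live SH. arXiv:2611.02650.
- [MR17] P. Manurangsi, P. Raghavendra. A birthday repetition theorem and complexity of approximating dense CSPs. ICALP 2017.
- [NW14] A. Natarajan, Y. Wu. Computational complexity of certifying restricted isometry property. APPROX/RANDOM 2014.
- [PY91] C. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. *JCSS*, 1991.
- [RST12] P. Raghavendra, D. Steurer, M. Tulsiani. Reductions between expansion problems. CCC 2012.
- [SH90] R. Stearns, H. Hunt. Power indices and easier hard problems. *Math. Systems Theory*, 1990.
- [TP14] A. Tillmann, M. Pfetsch. The computational complexity of the restricted isometry property, the nullspace property, and related concepts in compressed sensing. arXiv:1205.2081.
- [W18] J. Weed. Approximately certifying the restricted isometry property is hard. arXiv:1704.00468.
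- [WBP16] T. Wang, Q. Berthet, Y. Plan. Average-case hardness of RIP certification. NeurIPS 2016.
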